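# Symmetric exclusion with arbitrary slow boundary dynamics: hydrodynamics and fluctuations for 0 < θ < 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetric simple exclusion process on $\{1,\dots,N-1\}$ with an arbitrary finite-window dynamics at each end, slowed by a factor $N^{-\theta}$, $0<\theta<1$. We prove that the hydrodynamic limit is the heat equation with Dirichlet conditions, with no smallness, monotonicity or reversibility assumption on the rates. Each boundary value is an attracting zero of an explicit polynomial. When there are several such zeros, the initial profile selects one. For simple zeros we also prove that the non-equilibrium and stationary density fluctuations converge to an Ornstein–Uhlenbeck process. This settles two problems left open by Erignoux, Gonçalves and Nahum.

## 1. Introduction and results

### 1.1 The model

Fix $\theta\in(0,1)$ and $K\ge2$. Put $\varepsilon=N^{-\theta}$ and $\Lambda=\{1,\dots,N-1\}$. The end points are $x_-=1$ and $x_+=N-1$. The windows are $W_-=\{1,\dots,K\}$ and $W_+=\{N-K,\dots,N-1\}$. The process $(\eta_t)$ on $\{0,1\}^\Lambda$, with natural filtration $(\mathcal F_t)$, has generator
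$$L=L_0+\varepsilon(L_-+L_+),\qquad L_0g(\eta)=\sum_{x=1}^{N-2}\big(g(\eta^{x,x+1})-g(\eta)\big).$$
Here $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. For $\sigma=\pm$, $L_\sigma$ is **any** Markov generator on $\{0,1\}^K$, independent of $N$, acting on the coordinates in $W_\sigma$. It may change several sites at once. Time is not accelerated, so macroscopic time $t$ corresponds to $tN^2$.

Let $\nu_z$ be the Bernoulli product measure with mean $z$, where $z$ is a number or a vector. The mean boundary flux is the polynomial
$$F_\sigma(z)=\nu_z(J_\sigma),\qquad J_\sigma=\sum_{x\in W_\sigma}j_x,\qquad j_x=L_\sigma\eta(x).$$
Clearly $F_\sigma(0)\ge0\ge F_\sigma(1)$. Outside $[0,1]$ we redefine $F_\sigma(z)$ as $F_\sigma(0)-z$ for $z<0$ and $F_\sigma(1)-(z-1)$ for $z>1$. The symbol $F'_\sigma$ always denotes the derivative of the polynomial.

A zero $\alpha$ is *attracting* if $(z-\alpha)F_\sigma(z)<0$ for all $z\neq\alpha$ in some open interval containing $\alpha$. The largest such interval is its *basin*. An attracting zero is *simple* if $F_\sigma'(\alpha)<0$. If $F_\sigma$ has only one zero in $[0,1]$, that zero is attracting with basin $\mathbb R$.

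### 1.2 Previous results

Erignoux, Gonçalves and Nahum [6] treat $0<\theta<1$ for the following model with $K=2$. Site 1 is resampled from a Bernoulli$(\bar\rho)$ law at rate $r>0$. Site 2 copies site 1 at rate $c$, and is filled at rate $b$ when site 1 is occupied. The right end is similar, with primed parameters. They prove the hydrodynamic limit from product measures with a $C^1$ profile, and state the hydrostatic limit, under the assumption
$$b<r,\qquad b'<r'.\tag{H1}$$
This assumption makes a dual branching process die out. They note that their method extends to other rates under a similar smallness condition. They leave open the removal of (H1) and the fluctuations. To my knowledge, [6] is the best previous result for nonlinear boundary dynamics with $0<\theta<1$.

In neighbouring settings the following is known.

- For $\theta=0$, hydrostatics and hydrodynamics hold for degree-preserving or weakly configuration-dependent rates [4, 7].
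- For $\theta=1$, the limit has nonlinear Robin conditions [3, 5, 10]. For $\theta>1$ it has Neumann conditions [5].
- For linear one-site reservoirs, both the hydrodynamics [1] and the fluctuations [9, 11] are known.
- Birmpa, Gonçalves and Tsagkarogiannis [2] recently obtained the fluctuations for the nonlinear "current reservoirs" of [3], at $\theta=1$ and from smooth product measures. They list stationary initial states, other boundary strengths and other boundary mechanisms as open.

### 1.3 New results

We use three settings.

- **(P)** The initial law is the product measure with means $f_0(x/N)$, where $f_0:[0,1]\to[0,1]$ is continuous. The values $f_0(0)$ and $f_0(1)$ lie in the basins of attracting zeros $\alpha_-$ of $F_-$ and $\alpha_+$ of $F_+$, respectively.
- **(U)** Each $F_\sigma$ has exactly one zero $\alpha_\sigma$ in $[0,1]$.
- **(S)** Condition (U) holds and the process starts from a stationary law.

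Let $f(t,u)$ be the bounded solution of
$$\partial_tf=\partial_u^2f,\qquad f(t,0)=\alpha_-,\quad f(t,1)=\alpha_+,\qquad f(0,\cdot)=f_0 .$$
Under (S), put $f(t,u)=f^*(u):=\alpha_-+(\alpha_+-\alpha_-)u$.

**Theorem 1 (hydrodynamics and hydrostatics).** *Assume (P), or (S), or (U) with arbitrary initial laws whose empirical measures converge in probability to $f_0(u)du$ for a measurable $f_0$. Then for every $T$ and every Riemann integrable $G$,*
$$\sup_{t\le T}\Big|\frac1N\sum_xG(x/N)\,\eta_{tN^2}(x)-\int_0^1G(u)f(t,u)\,du\Big|\longrightarrow0\quad\text{in probability.}$$

**Theorem 2 (boundary estimates).** *Assume (P) or (S), with $\alpha_\pm$ simple. Let $g$ be a fixed function of the configuration in $W_\sigma$, and put $\bar g_t=g(\eta_t)-\mathbb Eg(\eta_t)$. For all $T,\kappa>0$ there is $C$ such that:*

*(a) $\big\|\mathbb E[\bar g_t\mid\mathcal F_{t-r}]\big\|_2\le CN^\kappa(\varepsilon r)^{-1/2}$ for $0<r\le t\le TN^2$;*

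*(b) $\mathbb E\sup_{t\le TN^2}\big(\int_0^t\bar g_s\,ds\big)^2\le CN^{2+\theta+\kappa}$;*

*(c) $|\mathbb Eg(\eta_{TN^2})-\nu_{\alpha_\sigma}(g)|\le CN^\kappa(N^{-\theta/2}+N^{\theta-1})$.*

Let $e_k(u)=\sqrt2\sin(\pi ku)$ and $\chi(z)=z(1-z)$. Define
$$Y_t^N(G)=N^{-1/2}\sum_xG(x/N)\big(\eta_{tN^2}(x)-\mathbb E\eta_{tN^2}(x)\big).$$
We regard $Y^N_t$ as an element of the Hilbert space $\mathcal H_{-2}$ with squared norm $\sum_kk^{-4}Y(e_k)^2$.

**Theorem 3 (fluctuations).** *Assume (P) or (S), with $\alpha_\pm$ simple. Then $Y^N$ converges in law in $D([0,T],\mathcal H_{-2})$ to the solution of*
$$dY_t(e_k)=-\pi^2k^2\,Y_t(e_k)\,dt+d\mathcal M^k_t,\qquad k\ge1 .$$
*Here $(\mathcal M^k)_k$ is a continuous centred Gaussian martingale, independent of $Y_0$, with*
$$\langle\mathcal M^k,\mathcal M^l\rangle_t=2\int_0^t\!\!\int_0^1\chi(f(s,u))\,e_k'(u)e_l'(u)\,du\,ds .$$
*The field $Y_0$ is centred Gaussian. Its covariance $\mathbb E[Y_0(e_k)Y_0(e_l)]$ equals $\int\chi(f_0)e_ke_l$ under (P). Under (S) it equals*
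$$\int_0^1\chi(f^*)e_ke_l\,du-\frac{(\alpha_+-\alpha_-)^2}{\pi^2k^2}\mathbf 1_{k=l}.\tag{1.1}$$

Formula (1.1) is the covariance found by Spohn [14] for linear reservoirs.

**The model of [6].** Here $F_-(z)=r(\bar\rho-z)+bz(1-z)$. If $\bar\rho>0$ or $b\le r$, this has a unique zero $\alpha_-$ in $[0,1]$, and
$$F_-'(\alpha_-)=-\sqrt{(r-b)^2+4br\bar\rho}.$$
So Theorem 1 contains both theorems of [6]. If $\bar\rho,\bar\rho'>0$, **Theorems 1–3 hold for all $b,b',c,c'\ge0$, without (H1)**.

In the remaining case $\bar\rho=0$, $b>r$, setting (P) applies with $\alpha_-=1-r/b$ whenever $f_0(0)>0$. Some such condition is necessary, since the empty configuration is absorbing when $\bar\rho=\bar\rho'=0$.

**A bistable example.** Let site 1 flip at rate $a+\mathbf 1\{\eta(2)=\eta(3)\ne\eta(1)\}$, with $0<a<1/4$. Then $F_-(z)=(2z-1)(z(1-z)-a)$. The boundary value is $\frac12(1\pm\sqrt{1-4a})$, according to the sign of $f_0(0)-\frac12$. Thus the Dirichlet condition depends on the initial profile, although the chain is irreducible.

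We do not treat initial boundary values lying in no basin, or stationary states when $F_\sigma$ has several zeros.

### 1.4 Method

For Theorem 1, we show that a smoothed configuration approximately solves a discrete heat equation with a nonlinear boundary term. This equation has a comparison principle even when the particle system has none.

For Theorem 2, we use the linear hierarchy of correlation functions centred at $\alpha_\sigma$. As in the $v$-function method [3], correlations of high degree are small. The main step is a weighted maximum principle for the rest of the hierarchy. After a local correction, the boundary dynamics acts on it essentially as killing at rate proportional to $\varepsilon|F'_\sigma(\alpha_\sigma)|$. This replaces the extinction of the branching dual.

## 2. Tools

Throughout, $N$ is large, all times are at most $N^4$, and
$$\tau=1/\varepsilon .$$
A quantity is *negligible* if it is $O(N^{-D})$ for every $D$. We write $X\prec Y$ if, for each $\kappa>0$, the probability $\mathbb P(|X|>N^\kappa Y)$ is negligible, uniformly in the times, sites and test vectors involved. If $X$ is bounded, $Y\ge N^{-C}$ is deterministic and $X\prec Y$, then $\|X\|_2\le C_\kappa N^\kappa Y$.

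For vectors on $\Lambda$, norms and the product $\langle\cdot,\cdot\rangle$ refer to counting measure. We write $\nabla\varphi(x)=\varphi(x+1)-\varphi(x)$. A *test vector* is a deterministic $\varphi\ge0$ with $\|\varphi\|_1\le1$.

### Heat kernel

Let $\Delta$ be the Laplacian on $\Lambda$ with reflecting ends, and let $P_t=e^{t\Delta}$ have kernel $p_t$. The method of images gives the standard bounds
$$p_t(x,y)\le C\big((1+t)^{-1/2}+N^{-1}\big),\qquad\|\nabla P_t\varphi\|_\infty\le C(1+t)^{-1/2}\|\varphi\|_\infty.\tag{2.1}$$
The cosine expansion gives $|\partial_tp_t|\le C(1+t)^{-3/2}$. Since $p_t(x+1,y)-p_t(x,y)=\sum_{z\le x}\partial_tp_t(z,y)$, and similarly from the right end,
$$|p_t(x,y)-p_t(x_\sigma,y)|\le C(1+t)^{-3/2}\qquad(x\in W_\sigma,\ y\in\Lambda).\tag{2.2}$$

### Stirring

Let $(A_t)$ be the stirring process on subsets of $\Lambda$, with generator $\mathcal L$, law $\mathbf P_A$ and expectation $\mathbf E_A$. Put $S_t=e^{tL_0}$. For any constant $a$, self-duality says
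$$S_t\prod_{x\in A}(\eta(x)-a)=\mathbf E_A\prod_{x\in A_t}(\eta(x)-a).$$
For $G_t(B)=\prod_{x\in B}P_t\eta(x)$, a direct computation gives the classical identity (cf. [12, Ch. VIII])
$$(\partial_t-\mathcal L)G_t(B)=\sum_{x:\{x,x+1\}\subset B}(\nabla P_t\eta(x))^2\,G_t(B\setminus\{x,x+1\})\ \ge0.\tag{2.3}$$
Duhamel's formula and duality, with $\eta=\mathbf 1_A$, then give
$$\mathbf P_A(B\subset A_t)\le\prod_{y\in B}P_t\mathbf 1_A(y).\tag{2.4}$$

For $s\ge\tau$ put
$$m_s=P_\tau\eta_{s-\tau}.$$

**Lemma 4.** *If $g$ depends on at most $n$ sites and $|g|\le1$, then*
$$\big|\mathbb E[g(\eta_s)\mid\mathcal F_{s-\tau}]-\nu_{m_s}(g)\big|\le C_n\varepsilon^{1/2}\log N .$$
*If $g$ depends only on $W_\sigma$, the vector $m_s$ may be replaced by the number $m_s(x_\sigma)$.*

*Proof.* It suffices to take $g=\prod_{x\in A}\eta(x)$ with $|A|\le n$. By Duhamel's formula, duality and (2.1),
$$\|e^{\tau L}g-S_\tau g\|_\infty\le C\varepsilon\int_0^\tau\mathbf P_A(A_w\text{ meets a window})\,dw\le C_n\varepsilon\sqrt\tau .$$
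By (2.1), (2.3) and (2.4),
$$|S_\tau g(\eta)-G_\tau(A)|\le C_n\int_0^\tau(1+w)^{-1}(1+\tau-w)^{-1/2}dw\le C_n\tau^{-1/2}\log N.$$
The last assertion follows from the gradient bound in (2.1). ∎

### Concentration

Dynkin's formula defines a vector martingale $M$ by
$$d\eta_s=\Delta\eta_s\,ds+\varepsilon\sum_{x\in W_-\cup W_+}j_x(\eta_s)\mathbf 1_x\,ds+dM_s.\tag{2.5}$$

**Lemma 5.** *Let the vectors $\varphi_s$ and the numbers $a_s$ be deterministic, and let $X_s=X(s,\eta_s)$ be uniformly bounded. Then*
$$\int_0^t\langle\varphi_s,dM_s\rangle\prec\sup_s\|\varphi_s\|_\infty+\Big(\int_0^t\Big[\|\nabla\varphi_s\|_2^2+\varepsilon\sum_\sigma\varphi_s(x_\sigma)^2\Big]ds\Big)^{1/2},\tag{2.6}$$
$$\int_\tau^ta_s\big(X_s-\mathbb E[X_s\mid\mathcal F_{s-\tau}]\big)ds\prec\Big(\tau\int_\tau^ta_s^2\,ds\Big)^{1/2}.\tag{2.7}$$

*Proof.* Up to constants, the first term on the right of (2.6) bounds the jumps, and the square of the second bounds the predictable bracket. Bernstein's inequality for martingales gives (2.6).

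For (2.7), fix $w\in[0,\tau)$ and sum the integrand over $s\in(w+\tau\mathbb N)\cap[\tau,t]$. This is a sum of bounded martingale differences. By Azuma's inequality its $L^p$ norm is at most $C_p(\sum a_s^2)^{1/2}$. Integrate over $w$, apply Cauchy–Schwarz, and use Markov's inequality with $p$ large. ∎

We pass from fixed times to all times by the following *grid argument*. The total jump rate is $O(N)$. So, outside an event of negligible probability, every time interval of length $N^{-2}$ contains at most $\log N$ jumps. On such an interval $\langle\varphi,\eta_s\rangle$ varies by at most $C\|\varphi\|_\infty\log N$. A union bound over a grid of mesh $N^{-2}$ therefore suffices.

## 3. The deterministic boundary layer

Fix attracting zeros $\alpha_\sigma$, compact intervals $I_\sigma\subset[0,1]$ inside their basins, and $c_0>0$. Call $\rho_0\in[0,1]^\Lambda$ *admissible* if $\rho_0(x)\in I_\sigma$ whenever $|x-x_\sigma|\le c_0N$. All estimates below are uniform over admissible $\rho_0$.

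Under (P), the vector $f_0(\cdot/N)$ is admissible for suitable $I_\sigma$ and $c_0$. Under (U) we take $I_\sigma=[0,1]$. Then every vector is admissible, including every configuration.

Let $\rho_t$ solve
$$\dot\rho_t=\Delta\rho_t+\varepsilon\sum_\sigma F_\sigma(\rho_t(x_\sigma))\mathbf 1_{x_\sigma}\tag{3.1}$$
from admissible data. This is a cooperative Lipschitz system of ordinary differential equations, so the comparison principle holds. In particular $0\le\rho_t\le1$.

For an integer $2\le R\le N/2$, define on $[1,R]$
$$\Gamma_t(x)=e^{-t/R^2}\Big(1-\frac{x(x-1)}{R(R-1)}\Big).$$
This function is concave in $x$ and vanishes at $R$. It satisfies $(\partial_t-\Delta)\Gamma\ge0$ on $[1,R-1]$, including at $x=1$.

**Lemma 6.** *For every $\gamma>0$ there are $\mu,T_0>0$ with the following property. Suppose that on $[0,t']$*
$$\dot v_t=\Delta v_t+\varepsilon\sum_\sigma\big(F_\sigma(v_t(x_\sigma))+\xi^\sigma_t\big)\mathbf 1_{x_\sigma},\qquad|\xi_t^\sigma|\le\mu,\qquad-1\le v_t\le2,$$
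*with $v_0$ admissible. Then $|v_t(x_\sigma)-\alpha_\sigma|\le\gamma$ for $T_0\varepsilon^{-2}\le t\le t'$.*

*Proof.* We prove the upper bound at the left end; the other three bounds are symmetric. We may assume that $\gamma$ is small. Choose $a\le2$ in the basin of $\alpha=\alpha_-$ with $a\ge\max(\alpha+\gamma,\max I_-)$. Choose $\mu>0$ such that $F_-\le-2\mu$ on $[\alpha+\gamma/2,a]$. Put $R=1+\lceil2/(\mu\varepsilon)\rceil$, which is $o(N)$, and
$$\bar v_t(x)=\alpha+\gamma/2+\mu\varepsilon(x-1)+(a-\alpha-\gamma/2)\Gamma_t(x).$$
Then $\bar v_t(R)\ge2$. By concavity, $\bar v_0\ge a\ge v_0$ on $[1,R]$.

The Laplacian of the linear term equals $\mu\varepsilon$ at $x=1$ and vanishes on $[2,R-1]$. Since $\bar v_t(1)\in[\alpha+\gamma/2,a]$, we have $\mu+F_-(\bar v_t(1))+\xi^-_t\le0$. So $\bar v$ is a supersolution on $[1,R-1]$. Hence $v_t(1)\le\alpha+\gamma/2+2e^{-t/R^2}$. ∎

Suppose now that $\alpha_\pm$ are simple. By Lemma 6 there are $\lambda_0>0$ and $t_*=T_0\varepsilon^{-2}$ such that
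$$\text{for }t\ge t_*,\ \rho_t(x_\sigma)\text{ lies in a fixed interval around }\alpha_\sigma\text{ on which }F_\sigma'\le-\lambda_0.\tag{3.2}$$

**Lemma 7.** *Let $\alpha_\pm$ be simple. For $t\ge t_*$, $2\le R\le N/2$ and $|x-x_\sigma|<R$,*
$$|\rho_t(x)-\alpha_\sigma|\le C\,\frac{|x-x_\sigma|+\varepsilon^{-1}}R+e^{-(t-t_*)/R^2}.\tag{3.3}$$
*Moreover, two solutions with admissible data differ by a negligible amount for $t\ge N^3$.*

*Proof.* For $t\ge t_*$, the function $z=\rho-\alpha_-$ solves $\dot z=\Delta z-\varepsilon c_tz(1)\mathbf 1_1$ on $[1,R-1]$, with $c_t\ge\lambda_0$. The function
$$\frac{x-1+(\lambda_0\varepsilon)^{-1}}{R-1}+\Gamma_{t-t_*}(x)$$
is a supersolution of this linear equation. It is at least 1 at time $t_*$ and at $x=R$. So it dominates $\pm z$, which proves (3.3).

If $z$ is instead the difference of two solutions, then (3.2) gives, for $t\ge t_*$,
$$\tfrac d{dt}\|z\|_2^2\le-2\|\nabla z\|_2^2-2\varepsilon\lambda_0z(1)^2\le-cN^{-2}\|z\|_2^2.$$
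Here we used $\|z\|_2^2\le2Nz(1)^2+2N^2\|\nabla z\|_2^2$ and $\varepsilon\ge1/N$. ∎

## 4. Proof of Theorem 1

Start the process from $\nu_{\rho_0}$ with $\rho_0$ admissible. Set
$$\hat J^\sigma_s=F_\sigma(\rho_s(x_\sigma))\quad(s<\tau),\qquad\hat J_s^\sigma=\mathbb E[J_\sigma(\eta_s)\mid\mathcal F_{s-\tau}]\quad(s\ge\tau).$$
Define the random vector $v$ by $\dot v=\Delta v+\varepsilon\sum_\sigma\hat J^\sigma\mathbf 1_{x_\sigma}$ and $v_0=\rho_0$. Then $v=\rho$ on $[0,\tau]$.

**The process is close to $v$.** Let $\varphi$ be a test vector, $t\le TN^2$ and $\varphi_s=P_{t-s}\varphi$. By (2.5) and (2.2),
$$\langle\varphi,\eta_t-v_t\rangle=\langle\varphi_0,\eta_0-\rho_0\rangle+\int_0^t\langle\varphi_s,dM_s\rangle+\varepsilon\sum_\sigma\int_0^t\varphi_s(x_\sigma)\big(J_\sigma(\eta_s)-\hat J^\sigma_s\big)ds+O(\varepsilon).$$
The energy identity and (2.1) give
$$\|\varphi_0\|_2^2+2\int_0^t\|\nabla\varphi_s\|_2^2\,ds=\|\varphi\|_2^2\le\|\varphi\|_\infty,\qquad\int_0^t\varphi_s(x_\sigma)^2ds\le C\log N.$$
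The times $s<\tau$ contribute $O(\varepsilon^{1/2})$ to the boundary term, by (2.1). Hoeffding's inequality for the initial term and Lemma 5 for the others yield
$$\langle\varphi,\eta_t-v_t\rangle\prec\|\varphi\|_\infty^{1/2}+\varepsilon^{1/2}.\tag{4.1}$$

**Boundary values of $v$.** Take $\varphi=p_\tau(x,\cdot)$ in (4.1). By (2.1), $\|v_{t+\tau}-P_\tau v_t\|_\infty\le C\varepsilon^{1/2}$ and $\|\dot v_t\|_\infty\le CN$. The grid argument gives
$$\sup_{\tau\le s\le TN^2}\|m_s-v_s\|_\infty\prec\varepsilon^{1/4}.$$
Combine this with Lemma 4. Outside an event of negligible probability, we have $-1\le v_s\le2$ and $|\hat J^\sigma_s-F_\sigma(v_s(x_\sigma))|\le\varepsilon^{1/5}$ for all $s\le TN^2$. On this event Lemma 6 applies pathwise. For each $\gamma>0$,
$$|v_s(x_\sigma)-\alpha_\sigma|\le\gamma\qquad\text{for }T_0(\gamma)\varepsilon^{-2}\le s\le TN^2.\tag{4.2}$$

**The limit.** Write $e_k^N(x)=e_k(x/N)$ and $\lambda_{k,N}=4N^2\sin^2(\pi k/2N)$. Then
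$$\Delta e^N_k=-N^{-2}\lambda_{k,N}\,e^N_k+\sum_\sigma e^N_k(x_\sigma)\mathbf 1_{x_\sigma}.\tag{4.3}$$
So $a_k^N(t)=N^{-1}\langle e^N_k,v_{tN^2}\rangle$ satisfies
$$\dot a^N_k=-\lambda_{k,N}a^N_k+\sum_\sigma Ne^N_k(x_\sigma)\big(v_{tN^2}(x_\sigma)+O(\varepsilon)\big).\tag{4.4}$$
Since $\varepsilon^{-2}=o(N^2)$, (4.2) shows that $a_k^N$ is within $o(1)$, uniformly on $[0,T]$, of the solution of
$$\dot a_k=-\pi^2k^2a_k+\sqrt2\,\pi k\big(\alpha_--(-1)^k\alpha_+\big)\tag{4.5}$$
with the same initial value. This is the equation for the $k$-th sine coefficient of $f$.

Apply (4.1) to the positive and negative parts of $e_k^N/(2N)$, and use the grid argument. It follows that $N^{-1}\langle e^N_k,\eta_{tN^2}\rangle-a_k^N(t)\to0$ in probability, uniformly in $t\le T$.

This proves the theorem for $G=e_k$ under (P). Under (U), condition on $\eta_0$ and take $\rho_0=\eta_0$. Under (S), the same conditioning shows that, with probability tending to one, $N^{-1}\langle e^N_k,\eta_{TN^2}\rangle$ is within $Ce^{-\pi^2T}$ of the fixed point $\int e_kf^*$ of (4.5). Since $T$ is arbitrary, the stationary empirical measures converge to $f^*(u)du$, and the case (U) applies.

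Finally, finite sine sums $\tilde G$ are dense in $L^1$, and $N^{-1}\sum_x|G-\tilde G|(x/N)\to\|G-\tilde G\|_{L^1}$ for Riemann integrable $G$. As $0\le\eta,f\le1$, the result extends to all such $G$. ∎

## 5. A sharper approximation

From now on $\alpha_\pm$ are simple.

**Proposition 8.** *Start from $\nu_{\rho_0}$ with $\rho_0$ admissible. For test vectors $\varphi$,*
$$\langle\varphi,\eta_t-\rho_t\rangle\prec\|\varphi\|_\infty^{1/2}+\varepsilon^{1/2}.\tag{5.1}$$
*If $g$ depends on at most $n$ sites, $|g|\le1$ and $\tau\le r\le t$, then*
$$\big\|\mathbb E[g(\eta_t)\mid\mathcal F_{t-r}]-\nu_{\rho_t}(g)\big\|_2\le C_{n,\kappa}N^\kappa\big(r^{-1/4}+\varepsilon^{1/2}\big).\tag{5.2}$$

*Proof.* **Step 1: the linearised equation.** Put $c_s^\sigma=F'_\sigma(\rho_s(x_\sigma))$. Let $\varphi_s\ge0$, $s\le t$, solve
$$-\dot\varphi_s=\Delta\varphi_s+\varepsilon\sum_\sigma c_s^\sigma\varphi_s(x_\sigma)\mathbf 1_{x_\sigma},\qquad\varphi_t=\varphi.$$
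We claim that, for $x\in W_\sigma$,
$$\|\varphi_s\|_1\le C,\qquad\|\varphi_s\|_\infty\le C\min\big\{\|\varphi\|_\infty,\ (1+t-s)^{-1/2}+\varepsilon\big\},\tag{5.3}$$
$$\varepsilon\!\int_0^t\!\varphi_s(x_\sigma)ds\le C,\qquad\int_0^t\!|\varphi_s(x)-\varphi_s(x_\sigma)|ds\le C,\qquad\int_0^t\!\|\nabla\varphi_s\|_2^2ds\le C\|\varphi\|_\infty.\tag{5.4}$$

On an interval of length $w=O(\varepsilon^{-2})$, expand the propagator in its Duhamel series around $P$. By (2.1), the $k$-th term has norm at most $(C\varepsilon\sqrt w)^k/\Gamma(1+k/2)$ on $\ell^1$ and on $\ell^\infty$, where $\Gamma$ is here Euler's function. Its norm from $\ell^1$ to $\ell^\infty$ is at most $Cw^{-1/2}(C\varepsilon\sqrt w)^k/\Gamma((k+1)/2)$. The sums over $k$ are $O(1)$ and $O(w^{-1/2})$. On intervals contained in $[t_*,\infty)$, the propagator is a contraction on $\ell^1$ and $\ell^\infty$, by (3.2). Composing these bounds gives (5.3).

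For $s\ge t_*$ we have $\frac d{ds}\|\varphi_s\|_1\ge\varepsilon\lambda_0\sum_\sigma\varphi_s(x_\sigma)$. Together with (5.3) for $s\le t_*$, this gives the first bound in (5.4). The second follows from the first, (2.2), and
$$\varphi_s=P_{t-s}\varphi+\varepsilon\sum_\sigma\int_s^tp_{w-s}(\cdot,x_\sigma)\,c^\sigma_w\varphi_w(x_\sigma)\,dw.$$
The third follows from the first, (5.3), and
$$\tfrac d{ds}\|\varphi_s\|_2^2=2\|\nabla\varphi_s\|_2^2-2\varepsilon\sum_\sigma c_s^\sigma\varphi_s(x_\sigma)^2.$$

**Step 2: proof of (5.1).** Define
$$Q^\sigma_s=J_\sigma(\eta_s)-F_\sigma(\rho_s(x_\sigma))-c^\sigma_s\big(\eta_s(x_\sigma)-\rho_s(x_\sigma)\big).$$
By (2.5), (3.1) and (5.4), for $t_0\le t$,
$$\langle\varphi,\eta_t-\rho_t\rangle=\langle\varphi_{t_0},\eta_{t_0}-\rho_{t_0}\rangle+\int_{t_0}^t\langle\varphi_s,dM_s\rangle+\varepsilon\sum_\sigma\int_{t_0}^t\varphi_s(x_\sigma)Q^\sigma_s\,ds+O(\varepsilon).\tag{5.5}$$
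The times $s\le t_0+\tau$ contribute $O(\varepsilon^{1/2})$ to the boundary term, by (5.3). Put $D_s=\|m_s-\rho_s\|_\infty$. Lemma 4 and Taylor's formula give
$$\big|\mathbb E[Q_s^\sigma\mid\mathcal F_{s-\tau}]\big|\le C\big(D_s^2+\varepsilon^{1/2}\log N\big).\tag{5.6}$$

Take $t_0=0$. By (5.3) and (5.4), $\varepsilon\int_0^t\varphi_s(x_\sigma)^2ds\le C\|\varphi\|_\infty$. Hoeffding's inequality, Lemma 5 and (5.6) now give
$$|\langle\varphi,\eta_t-\rho_t\rangle|\le\Xi+C\sup_{\tau\le s\le t}D_s^2,\qquad\text{where }\ \Xi\prec\|\varphi\|_\infty^{1/2}+\varepsilon^{1/2}.\tag{5.7}$$
An empty supremum is zero.

Apply (5.7) to $\varphi=p_\tau(x,\cdot)$. Use $\|\rho_{t+\tau}-P_\tau\rho_t\|_\infty\le C\varepsilon^{1/2}$ and the grid argument. Outside an event of negligible probability, for all $t$,
$$D_{t+\tau}\le N^\kappa\varepsilon^{1/4}+C\sup_{\tau\le s\le t}D_s^2.$$
For $\kappa<\theta/4$, induction over intervals of length $\tau$ gives $D_s\le2N^\kappa\varepsilon^{1/4}$ for all $s$. Thus $\sup_sD_s\prec\varepsilon^{1/4}$, and (5.7) becomes (5.1).

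**Step 3: proof of (5.2).** Expand $g$ in the products $\prod_{x\in B}(\eta(x)-\rho_t(x))$. The coefficients are bounded and the constant term is $\nu_{\rho_t}(g)$.

If $|B|\ge2$, Lemma 4 bounds the conditional expectation of the product given $\mathcal F_{t-\tau}$ by $D_t^2+C\varepsilon^{1/2}\log N\prec\varepsilon^{1/2}$.

If $B=\{x\}$, use (5.5) with $\varphi=\mathbf 1_x$ and $t_0=t-r$, and condition on $\mathcal F_{t_0}$. The martingale term disappears. The first term is $\prec r^{-1/4}+\varepsilon^{1/2}$, by (5.1) and (5.3). The boundary term has $L^2$ norm at most $CN^\kappa\varepsilon^{1/2}$, by (5.4) and (5.6). ∎

**The stationary case.** Under (S), apply Proposition 8 conditionally on $\eta_0$, with $\rho_0=\eta_0$. By Lemma 7, after time $N^3$ this solution may be replaced by the solution started from $0$. Shift time by $N^3$ and use stationarity.

Therefore, **under both (P) and (S), estimates (5.1) and (5.2) hold for $t\le N^3$, with a deterministic solution $\rho$ of (3.1) that has admissible initial data.**

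Theorem 2(c) follows from (5.2) with $r=t=TN^2$ and (3.3) with $R=\lfloor N/\log N\rfloor$.

## 6. Loss of memory at the boundary

We prove Theorem 2(a) at the left end. Fix a small $\kappa>0$. It suffices to prove the bound with $N^{2\kappa}$ in place of $N^\kappa$. This is trivial for $r\le\tau$, and it follows from (5.2) for $\tau\le r\le\varepsilon^{-2}N^{2\kappa}$. So assume
$$\varepsilon^{-2}N^{2\kappa}\le r\le t\le TN^2,$$
and put $\ell=\lceil N^{-\kappa}\sqrt r\,\rceil$. Then $\varepsilon^{-1}\le\ell\le CN^{1-\kappa}$.

### 6.1 The hierarchy

Write $W=W_-$, $\alpha=\alpha_-$ and $\lambda=-F'_-(\alpha)>0$. We identify a site with the corresponding singleton. Put $\omega_A=\prod_{x\in A}(\eta(x)-\alpha)$, and define constants $q$ by
$$L_-\omega_A=\sum_{B\subset W}q(A,B)\,\omega_B\qquad(A\subset W).$$
Then $q(\emptyset,\cdot)=0$. Since $F_-(z)=\sum_{x\in W}\sum_Bq(x,B)(z-\alpha)^{|B|}$ on $[0,1]$,
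$$\sum_{x\in W}q(x,\emptyset)=0,\qquad\sum_{x,y\in W}q(x,y)=-\lambda.\tag{6.1}$$

Let $\Phi$ be $\mathcal F_{t-r}$-measurable, with $\mathbb E\Phi=0$ and $\|\Phi\|_2\le1$. For $s\in[t-r,t]$ put
$$U_s(A)=\mathbb E[\Phi\,\omega_A(\eta_s)].$$
Then $U_s(\emptyset)=0$ and $|U_s|\le1$. It suffices to prove, uniformly in $\Phi$, that
$$|U_t(A)|\le CN^{2\kappa}(\varepsilon r)^{-1/2}\qquad(A\subset W).\tag{6.2}$$

The function $U$ solves
$$\partial_sU=\mathcal LU+\varepsilon\mathcal QU,\qquad\mathcal QU(A)=\sum_{B\subset W}q(A\cap W,B)\,U\big((A\setminus W)\cup B\big)+\mathcal Q_+U(A).\tag{6.3}$$
Here $\mathcal Q_+$ is the analogous term for $W_+$, obtained by expanding $L_+\omega_A$ in the same basis. Its coefficients are bounded, and it vanishes unless $A$ meets $W_+$.

By (5.2), for sets of bounded cardinality,
$$|U_s(A)|\le CN^\kappa\varepsilon^{1/2}\qquad(t-r/2\le s\le t).\tag{6.4}$$

### 6.2 High degrees

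**Lemma 9.** *There is $n$, independent of $N$, such that $|U_s(A)|\le N^{-2}$ whenever $t-r/2\le s\le t$, $A\subset[1,\ell]$ and $n<|A|\le n+K$.*

*Proof.* Put $t_1=\varepsilon^{-1/2}$, $t_2=\varepsilon^{-1/16}$, $t_3=t_1+t_2$ and $d=\varepsilon^{-1/8}$.

Let $s\in[t-3r/4,t]$, so that $s\ge r/4$. By (3.3) with $R=\lfloor\ell N^{\kappa/2}\rfloor$, we have $|\rho_s-\alpha|\le CN^{-\kappa/2}$ on $[1,3\ell]$. Apply (5.1) with $\varphi=p_{t_2}(y,\cdot)$. Outside an event of negligible probability, $\eta=\eta_s$ satisfies
$$\max_{y\le2\ell}|P_{t_2}\eta(y)-\alpha|\le N^{-c},\qquad c=\min(\kappa/4,\theta/128).\tag{6.5}$$

Fix an integer $k\ge3/c$. We claim that if $\eta$ satisfies (6.5), and $A\subset[1,3\ell/2]$ has bounded cardinality at least $4k$, then
$$|S_{t_3}\omega_A(\eta)|\le CN^{-3}.\tag{6.6}$$

Write $S_{t_3}\omega_A=\mathbf E_A[S_{t_2}\omega_{A_{t_1}}]$. Call two distinct sites *close* if their distance is at most $d$. By (2.4) and (2.1), the probability that $A_{t_1}$ contains $k$ disjoint close pairs is at most
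$$\Big(\sum_{y,z\text{ close}}P_{t_1}\mathbf 1_A(y)\,P_{t_1}\mathbf 1_A(z)\Big)^k\le C\big(d\,t_1^{-1/2}\big)^k=C\varepsilon^{k/8}\le CN^{-3}.$$
The probability that $A_{t_1}\not\subset[1,2\ell]$ is negligible.

Suppose that neither event occurs, and write $B=A_{t_1}$. A chain of $i\ge2$ successively close points contains at least $i/3$ disjoint close pairs. Hence at least $k$ points of $B$ are close to no other point of $B$.

In the graphical construction of stirring, follow the paths from the points of $B$ backwards for time $t_2$. Up to negligible probability, each stays within distance $d/3$ of its starting point. Multiply each factor of $\omega_B(\eta_{t_2})$ by the indicator of this event for its own path. The factors of the $k$ isolated points, and the product of the remaining factors, now depend on disjoint sets of Poisson clocks. They are therefore independent. By (6.5), $|S_{t_2}\omega_B(\eta)|\le CN^{-ck}$. This proves (6.6).

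Put $n=(4+K)k$. For $0\le i\le k$, let $\beta_i$ be the supremum of $|U_s(A)|$ over
$$t-r/2-it_3\le s\le t,\qquad A\subset[1,\ell+i\varepsilon^{-3/4}],\qquad n-iK<|A|\le n+(i+1)K.$$
Duhamel's formula for (6.3) reads
$$U_s(A)=\mathbb E\big[\Phi\,S_{t_3}\omega_A(\eta_{s-t_3})\big]+\varepsilon\int_0^{t_3}\mathbf E_A\big[\mathcal QU_{s-w}(A_w)\big]dw.$$
A stirring particle travels distance $\varepsilon^{-3/4}$ in time $t_3$ with negligible probability. So (6.6) gives $\beta_i\le CN^{-3}+C\varepsilon^{1/2}\beta_{i+1}$ for $i<k$. Since $\beta_k\le1$ and $\varepsilon^{k/2}\le N^{-3}$, we get $\beta_0\le CN^{-3}$. ∎

### 6.3 A maximum principle

Fix $n$ as in Lemma 9. Define
$$\mathcal A=\{A:1\le|A|\le n+K\},\qquad\mathcal I=\{A:1\le|A|\le n,\ \max A<\ell\},$$
$$H(A)=\sum_{x\in A}\Big(x+\frac{2K}{\lambda\varepsilon}\Big),\qquad V(A)=\frac{\lambda\varepsilon}K\,\mathbf 1\{A\cap W\ne\emptyset\}.$$
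Then
$$\mathcal LH(A)\le\mathbf 1\{1\in A\}\le\tfrac12V(A)H(A).\tag{6.7}$$
By (6.4) and Lemma 9, with $\beta=CN^\kappa\varepsilon^{1/2}/\ell$,
$$|U_s(A)|\le\beta H(A)\qquad(A\in\mathcal A\setminus\mathcal I,\ \ t-r/2\le s\le t).\tag{6.8}$$

**Lemma 10.** *$|U_t(A)|\le C\beta H(A)$ for all $A\in\mathcal A$.*

Since $H(A)\le C/\varepsilon$ for $A\subset W$, this lemma gives (6.2), and hence Theorem 2(a).

*Proof.* Let $\delta\in(0,1)$ be a constant to be chosen. In this proof $C$ does not depend on $\delta$, while $C_\delta$ may, and $o(1)$ refers to $N\to\infty$ with $\delta$ fixed. Put
$$\Psi(A)=\delta^{|A|}H(A),\qquad\Theta(s)=\sup_{s\le s'\le t}\ \max_{A\in\mathcal A}\frac{|U_{s'}(A)|}{\Psi(A)},\qquad t_4=\ell^2\log^2N.$$
We show that for small $\delta$,
$$\Theta(s_0+2t_4)\le\delta^{-n-K}\beta+\tfrac12\Theta(s_0)\qquad(t-r/2\le s_0\le t-2t_4).\tag{6.9}$$
Since $2t_4\log^2N\le r/2$ and $\Theta\le\delta^{-n-K}$, iterating (6.9) $\lfloor\log^2N\rfloor$ times proves the lemma.

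Fix $s_0$ and write $\Theta=\Theta(s_0)$. Moving one point of $A$ by one step, or modifying $A$ inside a window that it meets, multiplies $H(A)$ by at most $C$. Hence
$$|\mathcal QU_s(A)|+|\partial_sU_s(A)|\le C_\delta\Theta\Psi(A)\qquad(|A|\le n,\ s\ge s_0).\tag{6.10}$$

**Step 1: moving a point inside the window.** Let $A'\cap W=\emptyset$, $|A'|<n$, $y\in W$ and $s\ge s_0+t_1$, where $t_1=\varepsilon^{-1/2}$. We claim that
$$|U_s(A'\cup y)-U_s(A'\cup1)|\le o(1)\,\Theta\Psi(A'\cup1).\tag{6.11}$$
For $A\in\mathcal A$ and $w\le t_1$ we have $\mathbf E_AH(A_w)^2\le CH(A)^2$. By Duhamel's formula and (6.10), for $|A|\le n$,
$$\big|U_s(A)-\mathbf E_AU_{s-t_1}(A_{t_1})\big|\le C_\delta\varepsilon^{1/2}\Theta\Psi(A).$$

Couple the stirring processes from $A'\cup y$ and $A'\cup1$ as follows. Each bond rings at rate 2 and is then swapped with probability $1/2$. Both copies make the same choice, unless the bond joins the two sites where they differ; in that case they make opposite choices. The two discrepancies move as independent walks until they meet, and from then on the copies agree.

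The walks have met by the time the one from $y$ reaches site 1. So the copies differ at time $t_1$ with probability $o(1)$. Cauchy–Schwarz now gives (6.11).

**Step 2: a local correction.** By (6.1) there are bounded functions $\psi_0,\psi_1$ on $\Lambda$, vanishing for $x\ge K$, such that
$$\Delta\psi_0(x)=q(x,\emptyset),\qquad\Delta\psi_1(x)=\sum_{y\in W}q(x,y)+\frac\lambda K\qquad(x\in W).$$
Indeed, take $\nabla\psi_i(x)$ to be the sum of the right side over $[1,x]$; this sum vanishes at $x=K$.

If $A\cap W=\{x\}$ and $A'=A\setminus x$, set
$$\tilde U_s(A)=U_s(A)+\varepsilon\psi_0(x)U_s(A')+\varepsilon\psi_1(x)U_s(A'\cup1).$$
For all other $A$, set $\tilde U_s(A)=U_s(A)$. Then $|\tilde U-U|\le C_\delta\varepsilon\Theta\Psi$ on $\mathcal A$ for $s\ge s_0$.

Let $\mathcal D=\{A:|A\cap[1,K+1]|\ge2\}$. We claim that for $A\in\mathcal I$ and $s\ge s_0+t_1$,
$$\big|(\partial_s-\mathcal L+V)\tilde U_s(A)\big|\le\Theta\Psi(A)\Big[(C\delta+o(1))V(A)+C_\delta\,\varepsilon\,\mathbf 1_{\mathcal D}(A)\Big].\tag{6.12}$$

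If $A\in\mathcal D$, this follows from (6.3), (6.10) and the definition of $\tilde U$.

If $A\cap W=\emptyset$, then $\tilde U=U$ at $A$ and at its neighbours, because $\psi_i(K)=0$. So the left side vanishes.

In the remaining case, $A=A'\cup x$ with $x\in W$ and $A'\subset[K+2,\ell)$. Bonds inside $[1,K+1]$ move only $x$, and the other bonds move only $A'$. Also $(\partial_s-\mathcal L)U(A')=0$. Therefore
$$\begin{aligned}\varepsilon^{-1}(\partial_s-\mathcal L)\tilde U(A)={}&\sum_{B\subset W}q(x,B)U(A'\cup B)-\Delta\psi_0(x)U(A')-\Delta\psi_1(x)U(A'\cup1)\\&+\psi_1(x)\big[U(A'\cup2)-U(A'\cup1)+\varepsilon\mathcal QU(A'\cup1)\big].\end{aligned}$$
The term $B=\emptyset$ cancels exactly, and we obtain
$$\begin{aligned}\varepsilon^{-1}(\partial_s-\mathcal L+V)\tilde U(A)={}&\sum_{|B|\ge2}q(x,B)U(A'\cup B)\\&+\sum_{y\in W}q(x,y)\big[U(A'\cup y)-U(A'\cup1)\big]+\frac\lambda K\big[\tilde U(A)-U(A'\cup1)\big]\\&+\psi_1(x)\big[U(A'\cup2)-U(A'\cup1)+\varepsilon\mathcal QU(A'\cup1)\big].\end{aligned}$$
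The first line on the right is at most $C\delta\Theta\Psi(A)$ in absolute value, because $|A'\cup B|>|A|$. The other two lines are $o(1)\Theta\Psi(A)$, by (6.10) and (6.11). This proves (6.12).

**Step 3: occupation estimates.** Let $A\in\mathcal I$ and $Z_w=\exp(-\int_0^wV(A_{w'})dw')$. By (6.7), for every bounded stopping time $\zeta$,
$$\mathbf E_A\big[Z_\zeta H(A_\zeta)\big]+\tfrac12\,\mathbf E_A\int_0^\zeta Z_w\,(VH)(A_w)\,dw\le H(A).\tag{6.13}$$
We also claim that
$$\mathbf E_A\int_0^{t_4}Z_wH(A_w)\mathbf 1_{\mathcal D}(A_w)\,dw\le CH(A)\log^2N.\tag{6.14}$$
By (2.4), (2.1) and $t_4\le N^2$, the expected time spent in $\mathcal D$ up to time $t_4$ is at most $C\log N$, from any set of size at most $n$. For $i\ge0$, let $\zeta_i$ be the first time that $H(A_w)\ge2^iH(A)$. Then
$$H(A_w)\le\sum_i2^{i+1}H(A)\mathbf 1\{\zeta_i\le w\},$$
and only $O(\log N)$ indices can contribute. By (6.13), $\mathbf E_A[Z_{\zeta_i};\zeta_i\le t_4]\le2^{-i}$. Since $Z$ is nonincreasing, the strong Markov property at each $\zeta_i$ gives (6.14).

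**Step 4: conclusion.** Let $s\ge s_0+2t_4$ and $A\in\mathcal I$. Let $\zeta$ be the minimum of $t_4$ and the exit time from $\mathcal I$. The Feynman–Kac formula gives
$$\tilde U_s(A)=\mathbf E_A\big[Z_\zeta\tilde U_{s-\zeta}(A_\zeta)\big]+\mathbf E_A\int_0^\zeta Z_w\,\big[(\partial_s-\mathcal L+V)\tilde U\big]_{s-w}(A_w)\,dw.$$
The probability that a given particle fails to reach $\ell$ by time $t_4$ is at most $Ce^{-c\log^2N}$, which is negligible. On exit from $\mathcal I$, (6.8) applies. Combining this with (6.12)–(6.14),
$$|U_s(A)|\le\Psi(A)\Big[\delta^{-n-K}\beta+\big(C\delta+o(1)+C_\delta\varepsilon\log^2N\big)\Theta\Big].$$
Choose $\delta$ with $C\delta\le1/4$. Together with (6.8) for sets outside $\mathcal I$, this proves (6.9) for large $N$. ∎

### 6.4 Proof of Theorem 2(b)

We use a dyadic decomposition into conditional expectations, in the spirit of [13]. Fix $[a,b]\subset[0,TN^2]$. For $s\in[a,b]$ and $k\ge0$ set
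$$X_s^{-1}=\bar g_s,\qquad X_s^k=\mathbb E\big[\bar g_s\mid\mathcal F_{(s-2^k)\vee a}\big],\qquad d_s^k=X_s^{k-1}-X^k_s.$$
If $k\ge1$ and $s-2^{k-1}\le a$, then $d^k_s=0$. So part (a) gives $\|d_s^k\|_2\le CN^\kappa(\varepsilon2^k)^{-1/2}$ in all cases. The variables $d_s^k$ and $d^k_{s'}$ are orthogonal when $|s-s'|\ge2^k$. Hence
$$\Big\|\int_a^bd_s^k\,ds\Big\|_2\le CN^\kappa\sqrt{(b-a)/\varepsilon}.$$
After $O(\log N)$ steps, $X_s^k=\mathbb E[\bar g_s\mid\mathcal F_a]$. The integral of this term obeys the same bound, by (a) and the triangle inequality. Thus
$$\Big\|\int_a^b\bar g_s\,ds\Big\|_2\le CN^\kappa\log N\sqrt{(b-a)/\varepsilon}.$$

Now subdivide $[0,TN^2]$ dyadically, down to intervals of length at most 1. Each $[0,t]$ is a union of at most one interval from each level and a remainder of length at most 1. On each level, bound the largest squared integral by the sum of the squared integrals. This gives
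$$\Big\|\sup_{t\le TN^2}\Big|\int_0^t\bar g_s\,ds\Big|\Big\|_2\le CN^{1+\kappa}\varepsilon^{-1/2}\log^2N.$$
Since $\kappa$ is arbitrary, Theorem 2 is proved. ∎

## 7. Proof of Theorem 3

For $1\le k<N$, equations (2.5) and (4.3) give
$$Y_t^N(e_k)=Y_0^N(e_k)-\lambda_{k,N}\int_0^tY_s^N(e_k)\,ds+\mathcal M_t^{k,N}+\mathcal R_t^{k,N}.\tag{7.1}$$
Here $\mathcal M^{k,N}_t=N^{-1/2}\langle e_k^N,M_{tN^2}\rangle$ and, with bars denoting centring,
$$\mathcal R^{k,N}_t=N^{-1/2}\sum_\sigma\int_0^{tN^2}\Big[e^N_k(x_\sigma)\,\overline{\eta_s(x_\sigma)}+\varepsilon\sum_{x\in W_\sigma}e_k^N(x)\,\overline{j_x(\eta_s)}\Big]ds.$$

**The boundary term.** On the windows, $|e_k^N|\le Ck/N$. So Theorem 2(b) gives
$$\mathbb E\sup_{t\le T}(\mathcal R_t^{k,N})^2\le Ck^2N^{\theta-1+\kappa}.\tag{7.2}$$
This tends to zero if $\kappa<1-\theta$.

**The martingales.** The jumps of $\mathcal M^{k,N}$ are $O(kN^{-3/2})$, and
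$$\langle\mathcal M^{k,N},\mathcal M^{l,N}\rangle_t=\int_0^tN\sum_x\nabla e_k^N(x)\nabla e^N_l(x)\big(\nabla\eta_{sN^2}(x)\big)^2ds+O(kl\varepsilon/N).$$
In particular $\mathbb E\sup_{t\le T}(\mathcal M_t^{k,N})^2\le Ck^2$. By (2.7), and by (5.2) with $r=\tau$, we may replace $(\nabla\eta(x))^2$ in the bracket by
$$\rho(x)+\rho(x+1)-2\rho(x)\rho(x+1),$$
at a cost that tends to zero in probability.

We claim that for $s>0$,
$$\frac1N\sum_x\big(\rho_{sN^2}(x)-f(s,x/N)\big)^2\longrightarrow0.\tag{7.3}$$
The discrete sine coefficients of $\rho$ satisfy (4.4) with $\rho$ in place of $v$. By Lemma 6 they converge to those of $f$. Under (S) this uses that $\rho$ has already evolved for time $N^3$. Since $\lambda_{k,N}\ge4k^2$, (4.4) also bounds the $k$-th coefficient by $Ce^{-4k^2s}+C/k$. The discrete Parseval identity and dominated convergence give convergence of the $L^2$ norms. Together with weak convergence, this proves (7.3).

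So the brackets converge in probability to those in Theorem 3. We apply the martingale central limit theorem [8, Theorem 7.1.4]. It states that vector martingales started at zero, with uniformly vanishing jumps and with brackets converging in probability to a continuous deterministic limit, converge in law to the Gaussian martingale with that bracket.

The hypotheses remain true after conditioning on events in $\mathcal F_0$ whose probabilities are bounded below. Hence, in any joint limit, $\mathcal M$ is independent of $Y_0$.

**The initial field.** Under (P), $\mathbb EY_0^N(e_k)^2\le1$, and Lindeberg's theorem gives the stated limit of $Y_0^N$.

Under (S), solve (7.1) up to time 1 and use stationarity. This gives
$$\|Y^N_0(e_k)\|_2\le e^{-4}\|Y_0^N(e_k)\|_2+2\,\Big\|\sup_{t\le1}\big|\mathcal M_t^{k,N}+\mathcal R_t^{k,N}\big|\Big\|_2 ,$$
so $\|Y_0^N(e_k)\|_2\le Ck$. Thus any finite collection of coordinates of $Y_0^N$ is tight. By (7.1), (7.2) and stationarity, each limit law is invariant for the corresponding finite-dimensional Ornstein–Uhlenbeck equation. That invariant law is unique. It is centred Gaussian with covariance
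$$\frac2{\pi^2(k^2+l^2)}\int_0^1\chi(f^*)e_k'e_l'\,du .$$
This equals (1.1). To see it, use $2e_k'e_l'=(e_ke_l)''+\pi^2(k^2+l^2)e_ke_l$, integrate by parts twice, and note that $(\chi\circ f^*)''=-2(\alpha_+-\alpha_-)^2$.

**Convergence.** The solution of (7.1) depends continuously on its initial value, its coefficient and its driving path. So every finite collection of coordinates of $Y^N$ converges, as a process, to the stated limit.

Moreover $\mathbb E\sup_{t\le T}Y_t^N(e_k)^2\le Ck^2$ for all $k$. For $k<N$ this follows from (7.1) and the bounds above. For $k\ge N$ it follows from $Y^N_t(e_k)^2\le2N$. Therefore
$$\mathbb E\sup_{t\le T}\sum_{k>k_0}k^{-4}Y_t^N(e_k)^2\le C/k_0$$
uniformly in $N$, and the limit satisfies the same bound. This gives convergence in $D([0,T],\mathcal H_{-2})$. ∎
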